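\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\oy}{\overline{y}}
\newcommand{\uy}{\underline{y}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Real trees that regenerate at one random level}
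\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weill proved that an infinite measure on compact $\R$-trees which is regenerative at every level is the law of a L\'evy tree. We show that one level is enough, if it is chosen at random, independently of the tree, according to a non-lattice distribution. This distribution needs no moment and no density, and the trees need only be locally compact. In particular, two deterministic levels with irrational ratio suffice. We prove the analogous result for probability measures and continuous-time Galton-Watson trees, and we determine exactly which families of regeneration assumptions characterize L\'evy trees. The main tool is a uniqueness theorem for a nonlinear version of the integrated Cauchy functional equation.
\end{abstract}

\section{Introduction}

To recognize an exponential variable, one does not have to check the lack of memory at all times. Marsaglia and Tubilla \cite{MT} observed that two times with irrational ratio are enough. More generally, let $X$ and $\tau$ be independent positive random variables such that
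\begin{description}
\item (i) the law of $\tau$ is not carried by a lattice $\kappa\Z$,
\item (ii) $\PP(X>\tau)>0$ and, given $\{X>\tau\}$, the variable $X-\tau$ has the same law as $X$.
\end{description}
Then $X$ is exponential. This is a consequence of the theorem of Lau and Rao \cite{LR} on the integrated Cauchy functional equation. Our purpose is to prove the corresponding statement for random trees.

Let $\T$ be the space of isometry classes of complete, locally compact, rooted $\R$-trees. We write $\cH(\cT)\in[0,\infty]$ for the height of $\cT\in\T$, so that $\cT$ is compact if and only if $\cH(\cT)<\infty$. For $t,h>0$, let $Z(t,t+h)$ be the number of subtrees of $\cT$ above level $t$ whose height exceeds $h$ (see section \ref{sectrees}). A measure $\Theta$ on $\T$ is called \emph{admissible} if $\Theta(\cH=0)=0$ and
$$0<v(h):=\Theta(\cH>h)<\infty\quad\text{for every }h>0.$$
We then set $\Theta^h=\Theta(\cdot\mid\cH>h)$. Given $h>0$ and a probability measure $\nu$ on $(0,\infty)$, we let $(\tau,\cT)$ be distributed according to $\nu\otimes\Theta^h$, and we consider the following property.
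\begin{description}
\item $\RR(\nu,h)$: For every $p\geq1$ such that $\{Z(\tau,\tau+h)=p\}$ has positive probability, and conditionally on this event, the subtrees of $\cT$ above level $\tau$ with height greater than $h$ are distributed, as an unordered collection, like $p$ independent trees with law $\Theta^h$.
\end{description}
There is no conditioning on $\tau$ in this definition, so that $\RR(\nu,h)$ is a statement about an average over the levels. We write $\RR(t,h)$ when $\nu=\delta_t$. The regenerative property (R) of Weill \cite{We} is the requirement that $\RR(t,h)$ hold for all $t,h>0$. It implies every $\RR(\nu,h)$.

Duquesne and Le Gall \cite{DLG} showed that the law $\Theta_\psi$ of the L\'evy tree with branching mechanism $\psi$ satisfies (R). Weill \cite{We} proved the converse for admissible measures on compact trees: if (R) holds, then $\Theta$ is some $\Theta_\psi$ when it is infinite, and it is the law of a continuous-time Galton-Watson tree when it has mass one. Duquesne and Winkel \cite{DW2} developed the theory for locally compact trees, which include the supercritical ones, and characterized L\'evy forests by their leaf-length erasures. Recently \cite{DW3}, they identified the regenerative trees of finite type that carry a mass measure. These characterizations assume a branching property at every level. We show that a single level can replace all of them. We call $\nu$ \emph{non-lattice} if $\nu(\kappa\Z)<1$ for every $\kappa>0$.

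\begin{theorem}\label{infinite}
Let $\Theta$ be an infinite admissible measure on $\T$, and let $\nu$ be a non-lattice probability measure on $(0,\infty)$. If $\RR(\nu,h)$ holds for every $h>0$, then $\Theta=\Theta_\psi$ for some conservative branching mechanism $\psi$ satisfying Grey's condition.
\end{theorem}

\begin{theorem}\label{finite}
Let $\Theta$ be an admissible probability measure on $\T$, and let $\nu$ be a non-lattice probability measure on $(0,\infty)$. Suppose that $\RR(\nu,h)$ holds for every $h>0$. If $\Theta$ gives no mass to compact trees, suppose also that, with positive $\nu\otimes\Theta$-probability, there is exactly one subtree above level $\tau$. Then $\Theta$ is the law of the genealogical tree of a non-explosive continuous-time discrete-state branching process started from one individual.
\end{theorem}

The conclusion of Theorem \ref{finite} implies the additional assumption made in the non-compact case. We do not know whether this assumption can be dropped. It plays no role for compact trees or for infinite measures. When $\Theta$ is carried by line segments, Theorem \ref{finite} reduces to the characterization of the exponential law recalled above.

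Both theorems come from a description of all the regeneration properties that a given measure can have.

\begin{theorem}\label{structure}
Let $\Theta$ be an admissible measure on $\T$. There exist a closed subgroup $G$ of $\R$ and a set $I\subset(0,\infty)$, which is empty or an unbounded interval, with the following properties.
\begin{description}
\item (i) For $t,h>0$, $\RR(t,h)$ holds if and only if $t\in G$ and $h\in I$.
\item (ii) Let $h>0$ and let $\nu$ be a probability measure on $(0,\infty)$ such that
\begin{equation}\label{ND}
\Theta(h<\cH<\infty)>0\quad\text{or}\quad\nu\otimes\Theta^h\big(Z(\tau,\tau+h)=1\big)>0.
\end{equation}
Then $\RR(\nu,h)$ holds if and only if $\nu(G)=1$ and $h\in I$.
\end{description}
\end{theorem}

Condition (\ref{ND}) is always satisfied when $\Theta$ is carried by compact trees. The next result says exactly how far the assumption (R) can be reduced within the class of properties $\RR(\nu,h)$.

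\begin{corollary}\label{sharp}
Let $(\nu_j,h_j)_{j\in J}$ be any family of pairs as above. The following are equivalent.
\begin{description}
\item (i) Every infinite admissible measure that satisfies $\RR(\nu_j,h_j)$ for all $j$ is the law of a L\'evy tree.
\item (ii) Every admissible probability measure on compact trees that satisfies $\RR(\nu_j,h_j)$ for all $j$ is the law of a continuous-time Galton-Watson tree.
\item (iii) We have $\inf_jh_j=0$, and no lattice $\kappa\Z$ carries all the measures $\nu_j$.
\end{description}
\end{corollary}

For instance, it is enough to know $\RR(1,h)$ for every $h>0$, together with $\RR(\sqrt2,1)$.

Let us describe the proofs. Weill's argument embeds Galton-Watson trees with small edge lengths in $\cT$. This is not possible under $\RR(\nu,h)$: the subtrees above level $\tau$ are not known to regenerate at any fixed level, and cutting them all at a second random level makes them dependent. Instead, we observe in section \ref{prelim} and section \ref{secstructure} that the generating functionals of the subtrees above level $t$ solve an equation of the form
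$$\int y(t+s)\,\nu(ds)=U(y(t)),\qquad t\geq0,$$
with $U$ concave. In section \ref{seceq} we show that the relevant solutions are totally ordered, so that they are determined by $y(0)$. The main step is Proposition \ref{liouville}, a Liouville theorem for the linear equation with a monotone variable coefficient. Gu and Lau \cite{GL} treated coefficients that converge exponentially fast, and our argument in the supercritical case is of that kind. For critical trees this rate is not available and $\nu$ may have infinite mean, so a different argument is needed. Theorem \ref{structure} is proved in section \ref{secstructure}, Theorems \ref{infinite} and \ref{finite} in section \ref{secident}, and Corollary \ref{sharp} in section \ref{secsharp}.

\section{Preliminaries}\label{prelim}

\subsection{Real trees}\label{sectrees}

Let $(\cT,d)$ be a complete locally compact $\R$-tree with root $\rho$. We write $|\sigma|=d(\rho,\sigma)$, and $\sigma\wedge\sigma'$ for the most recent common ancestor of $\sigma$ and $\sigma'$. The ball $\cT_{\leq r}=\{\sigma:|\sigma|\leq r\}$ is compact. If $d_{GH}$ is the pointed Gromov-Hausdorff distance, the metric $\sum_{k\geq1}2^{-k}d_{GH}(\cT_{\leq k},\cT'_{\leq k})$ makes $\T$ a Polish space, on which $\cH$ is continuous \cite{DW1,DW2}. In particular $\T^{(h)}=\{\cH>h\}$ is open.

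The \emph{subtrees of $\cT$ above level $t$} are the closures of the connected components of $\{\sigma:|\sigma|>t\}$, each rooted at its unique point at level $t$. By compactness of balls, $Z(t,t+h)<\infty$. We refer to \cite[section 2.2]{DW2} for the measurability of the point measure of these subtrees. A tree is \emph{planted} if it has exactly one subtree above level $0$. Every subtree above a level is planted.

\begin{lemma}\label{planted}
Let $\cS$ be a planted tree with $\cH(\cS)>h$. For all small enough $s>0$, it has exactly one subtree $\cS_s$ above level $s$ with height greater than $h$. Moreover $\cS_s\to\cS$ in $\T$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,h)$. Cover the compact set $\{|\sigma|=\eta\}$ by finitely many balls of radius $\eta$ centered at points $\sigma_i$ of this set. Each of its points $\sigma$ satisfies $|\sigma\wedge\sigma_i|\geq\eta/2$ for some $i$, and $|\sigma_i\wedge\sigma_j|>0$ because $\cS$ is planted. So all points at level at least $\eta$ have a common ancestor at some level $\delta\in(0,\eta)$. For $s<\delta$, the subtree above level $s$ containing this ancestor has height $\cH(\cS)-s$ and lies within Hausdorff distance $2\eta$ of $\cS$. The other subtrees have height less than $\eta$. Since $\eta$ is arbitrary, the lemma follows.
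\end{proof}

Let $\cF_h$ be the set of Borel functions $f:\T\to[0,1]$ that vanish outside $\T^{(h)}$, and let $\cC_h$ consist of those which are continuous on $\T^{(h)}$. For $f\in\cF_h$ we set $V_0f=f$ and, for $t>0$,
$$V_tf(\cT)=1-\prod_i\big(1-f(\cT^i)\big),$$
where the product is over the subtrees $\cT^i$ of $\cT$ above level $t$. This is the usual nonlinear semigroup of the theory of branching processes. The operators $V_t$ are monotone, and
\begin{equation}\label{semigroup}
V_tf\in\cF_{t+h},\quad V_tV_sf=V_{t+s}f,\quad V_t\ind_{\{\cH>h\}}=\ind_{\{\cH>t+h\}},\quad V_t\ind_{\{\cH=\infty\}}=\ind_{\{\cH=\infty\}}.
\end{equation}
By Lemma \ref{planted}, if $f\in\cC_h$, then $t\mapsto V_tf(\cT)$ is right-continuous on $(0,\infty)$, and also at $0$ when $\cT$ is planted.

\subsection{The regenerative property in functional form}

Let $\Theta$ be admissible. For $\lambda\in[0,v(h)]$, set
$$u_{\nu,h}(\lambda)=\int\nu(dt)\,\Theta\Big(1-\big(1-\lambda/v(h)\big)^{Z(t,t+h)}\Big).$$
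This function is continuous, and it is strictly increasing because $v(t+h)>0$ for all $t$. We write $u_{t,h}$ when $\nu=\delta_t$.

\begin{lemma}\label{functional}
The following are equivalent.
\begin{description}
\item (a) $\RR(\nu,h)$ holds.
\item (b) For every $f\in\cF_h$, we have $\int\nu(dt)\,\Theta(V_tf)=u_{\nu,h}(\Theta(f))$.
\item (c) For $f\in\cC_h$, the quantity $\int\nu(dt)\,\Theta(V_tf)$ depends only on $\Theta(f)$.
\end{description}
If they hold, $\Theta^h$-almost every tree is planted.
\end{lemma}

\begin{proof}
Conditioning on $Z(\tau,\tau+h)$ shows that (a) implies (b), and (b) implies (c). Assume (c). The identity in (b) is true by definition for the multiples of $\ind_{\{\cH>h\}}$, hence it is true on $\cC_h$. Consider the point measure of the subtrees above level $\tau$ with height greater than $h$, and the point measure formed by $Z(\tau,\tau+h)$ independent samples from $\Theta^h$. These two random measures on the Polish space $\T^{(h)}$ have the same Laplace functional on bounded continuous nonnegative functions. So they have the same law, which is (a). Finally, under (a), $\Theta^h$ is the law of a subtree chosen at random, and subtrees are planted.
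\end{proof}

\subsection{L\'evy trees and Galton-Watson trees}\label{seclevy}

A branching mechanism is a function
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda r}-1+\lambda r\ind_{\{r<1\}}\big)\pi(dr),$$
with $\alpha\in\R$, $\beta\geq0$ and $\int(1\wedge r^2)\pi(dr)<\infty$. It is conservative if $\int_{0+}d\lambda/|\psi(\lambda)|=\infty$. It satisfies Grey's condition if it is eventually positive and $\int^\infty d\lambda/\psi(\lambda)<\infty$. Under these two conditions, the solutions of $\partial_tu_t(\lambda)=-\psi(u_t(\lambda))$, $u_0(\lambda)=\lambda$, form a composition semigroup of Bernstein functions such that
\begin{equation}\label{cumulant}
u_t(0+)=0,\qquad u_t(\infty)<\infty\quad(t>0),\qquad\lim_{t\downarrow0}u_t(\lambda)=\lambda.
\end{equation}
Conversely, every composition semigroup of Bernstein functions satisfying (\ref{cumulant}) is of this form \cite{Si,Gr}.

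The law $\Theta_\psi$ of the L\'evy tree is an infinite admissible measure with $\Theta_\psi(\cH>t)=u_t(\infty)$. The tree has a local time $L_t$ at level $t$, with $\Theta_\psi(1-e^{-\lambda L_t})=u_t(\lambda)$. Given $L_t$, the subtrees above level $t$ form a Poisson measure with intensity $L_t\Theta_\psi$. See \cite[section 4]{DLG} for the critical and subcritical cases, and \cite[section 2]{ADH} for the supercritical case. Hence
\begin{equation}\label{levybranch}
\Theta_\psi(V_tf)=u_t(\Theta_\psi(f)),\qquad f\in\cF_h,\ t,h>0.
\end{equation}

Similarly, let $(g_t)$ be a composition semigroup of probability generating functions on $\Z_+$, with $g_t(x)\to x$ as $t\downarrow0$. It is the semigroup of a non-explosive branching process in which individuals die at some rate $c\geq0$ and leave a random number of children, different from $1$ (see \cite[Chapter V]{Ha}). The genealogical tree of this process, started from one individual, is what we call a continuous-time Galton-Watson tree. It is a half-line if $c=0$. Its law $\Theta'$ is admissible, and the branching property gives
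\begin{equation}\label{gwbranch}
\Theta'(\cH>t)=1-g_t(0),\qquad\Theta'(V_tf)=1-g_t\big(1-\Theta'(f)\big).
\end{equation}

\section{A functional equation on the half-line}\label{seceq}

In this section $\nu$ is a probability measure on $(0,\infty)$, $G_\nu$ is the closed subgroup of $\R$ generated by its support, and $G_+=G_\nu\cap[0,\infty)$. Functions are defined on $G_+$. If $G_\nu=\R$, ``a.e.'' refers to Lebesgue measure. If $G_\nu$ is a lattice, ``a.e.'' means everywhere, and every function is right-continuous. We set
$$\theta_s\phi(t)=\phi(t+s),\qquad P_\nu\phi(t)=\int\phi(t+s)\,\nu(ds).$$
By Fubini's theorem, $P_\nu$ preserves inequalities that hold a.e. We will use the following special case of the Lau-Rao theorem.

\begin{theorem}[\cite{LR}]\label{laurao}
A locally bounded Borel function $\phi:G_+\to[0,\infty)$ such that $P_\nu\phi=\phi$ is a.e.\ constant.
\end{theorem}

\subsection{The linear equation}

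Let $a:G_+\to(0,1]$ be nondecreasing and right-continuous, with limit $1$ at infinity. Put $K\phi=a^{-1}P_\nu\phi$.

\begin{proposition}\label{liouville}
Let $w:G_+\to(0,\infty)$ be a Borel function such that $Kw=w$ and, for every $r>0$,
\begin{equation}\label{harnack}
C_r:=\sup\{w(t+s)/w(t):s,t\in G_+,\ s\leq r\}<\infty.
\end{equation}
Let $\cK$ be the cone of Borel functions $\phi\geq0$ such that $K\phi=\phi$ and $\phi/w$ is bounded. Then every $\phi\in\cK$ is a.e.\ equal to a constant multiple of $w$.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{monotone}
Every $\phi\in\cK$ is a.e.\ equal to a nonincreasing element of $\cK$.
\end{lemma}

\begin{proof}
Let $(X_n)$ be the Markov chain with transition operator $\chi\mapsto K(w\chi)/w$. For $\delta\leq1$, the probability of a step of size at most $\delta$ is bounded by $C_1\nu((0,\delta])/a(0)$, which is less than $1/2$ if $\delta$ is small. So $X_n\to\infty$ almost surely, and
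\begin{equation}\label{escape}
K^n\big((1-a)w\big)(t)=w(t)\,\E_t\big(1-a(X_n)\big)\longrightarrow0.
\end{equation}
Since $a$ is nondecreasing, $K\theta_s\chi\geq\theta_sK\chi$ for all $\chi\geq0$ and $s\in G_+$. For $\phi\in\cK$, the sequence $K^n\theta_s\phi$ is therefore nondecreasing, and by (\ref{harnack}) it is bounded by a multiple of $w$. Its limit $\Gamma_s\phi$ is the smallest element of $\cK$ that dominates $\theta_s\phi$.

We have $\Gamma_s\Gamma_r\phi\geq\theta_s\Gamma_r\phi\geq\theta_{s+r}\phi$. Letting $n\to\infty$ in $\theta_sK^n\theta_r\phi\leq K^n\theta_{s+r}\phi$, we also get $\theta_s\Gamma_r\phi\leq\Gamma_{s+r}\phi$. By minimality, these two inequalities give $\Gamma_s\Gamma_r\phi=\Gamma_{s+r}\phi$. Next, by monotone convergence and (\ref{escape}),
$$\int\nu(ds)\,\Gamma_s\phi=\lim_{n\to\infty}K^n(a\phi)=\phi.$$
Applying this to $\Gamma_r\phi$, we obtain $\int\nu(ds)\,\Gamma_{r+s}\phi=\Gamma_r\phi$. For fixed $t$, the function $r\mapsto\Gamma_r\phi(t)$ is locally bounded by (\ref{harnack}), so it is a.e.\ constant by Theorem \ref{laurao}. In the lattice case this gives $\theta_r\phi\leq\Gamma_r\phi=\Gamma_0\phi=\phi$, and we are done.

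Suppose that $G_\nu=\R$, and let $\phi^*=\int_0^1\Gamma_r\phi\,dr\in\cK$. For each $t$, we have $\Gamma_r\phi(t)=\phi^*(t)$ for a.e.\ $r$. Hence $\theta_s\phi^*\leq\Gamma_s\phi^*=\int_0^1\Gamma_{s+r}\phi\,dr=\phi^*$, that is, $\phi^*$ is nonincreasing. Since $\phi(t+r)\leq\phi^*(t)$ for a.e.\ $(r,t)$, we get $\phi(x)\leq\phi^*(x-)$ for a.e.\ $x$. So $\chi=\phi^*-\phi$ is a.e.\ nonnegative, and $K\chi=\chi$. For each $r$, the sequence $K^n\theta_r\chi$ is then a.e.\ nondecreasing, and
$$\theta_r\chi\leq\lim_{n\to\infty}K^n\theta_r\chi=\phi^*-\Gamma_r\phi\quad\text{a.e.}$$
The right-hand side vanishes for a.e.\ $(r,t)$. Thus $\chi=0$ a.e.
\end{proof}

\begin{lemma}\label{unique}
Let $\phi_1,\phi_2$ be nonnegative, nonincreasing, right-continuous functions with $K\phi_i=\phi_i$. If $\phi_1(0)=\phi_2(0)$, then $\phi_1=\phi_2$.
\end{lemma}

\begin{proof}
In the lattice case we extend $a,\phi_1,\phi_2$ to right-continuous step functions, so that in all cases the equations hold on $[0,\infty)$. Let $D=\phi_1-\phi_2$, and let $\mu$ be the finite signed measure on $(0,\infty]$ such that $\mu((t,\infty])=D(t)$. Write $\mu=\mu_1-\mu_2$ for its Jordan decomposition, and set
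$$D_i(t)=\mu_i((t,\infty]),\qquad M=\min(D_1,D_2).$$
Then $D_i\leq\phi_i$ and $D_1(0)=D_2(0)=:c$. Also $M(t)\to0$ as $t\to\infty$, because $\mu_1$ and $\mu_2$ cannot both charge $\{\infty\}$. We assume that $c>0$ and derive a contradiction.

\smallskip\noindent\emph{Step 1: the functions $D_i$ are subharmonic.}
We have $aD=P_\nu D_1-P_\nu D_2$, and both $P_\nu D_i$ are nonincreasing and right-continuous. As Stieltjes measures on $(0,\infty)$, $-d(aD)=a(x-)\mu(dx)-D(x)\,da(x)$. Therefore
$$a(x-)\mu(dx)\leq-d(P_\nu D_1)(x)+D^+(x)\,da(x).$$
The right-hand side is a positive measure, so we may replace $\mu$ by $\mu_1$ on the left. Since $D_1-D^+=M$, it follows that
$$-d(aD_1)=a(x-)\mu_1(dx)-D_1\,da\leq-d(P_\nu D_1)-M\,da.$$
The functions $aD_1$ and $P_\nu D_1$ have the same limit at infinity. Integrating over $(t,\infty)$, and arguing symmetrically for $D_2$, we get
\begin{equation}\label{source}
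KD_i\geq D_i+\frac{J}{a},\qquad\text{where }J(t)=\int_{(t,\infty)}M\,da.
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound on $M$.}
Let $(S_n)$ be a random walk started at $0$ with step distribution $\nu$. Set $W_n=\prod_{k<n}a(S_k)^{-1}$ and
$$\zeta(A)=\sum_{n\geq0}\E\big(W_{n+1}\ind_A(S_n)\big),\qquad\Pi(x)=\zeta([0,x)).$$
For large $\lambda$ we have $\E(e^{-\lambda S_1})<a(0)$, so that $\Pi(x)\leq e^{\lambda x}\sum_na(0)^{-n-1}\E(e^{-\lambda S_1})^n<\infty$. By (\ref{source}), $K^n(J/a)\leq K^{n+1}D_1-K^nD_1$, and $K^nD_1\leq\phi_1$. Hence
\begin{equation}\label{upper}
\int_{(0,\infty)}M\Pi\,da=\int J\,d\zeta=\sum_{n\geq0}K^n(J/a)(0)\leq\phi_1(0)<\infty.
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound on $M$.}
For $x>0$, let $N=\min\{n:S_n\geq x\}$. Since $W_{n+1}-W_n=W_{n+1}(1-a(S_n))$ and $1-a(t)=\int_{(t,\infty)}da$,
$$\E(W_N)=1+\int_{[0,x)}(1-a)\,d\zeta=1+\int_{(0,x]}\Pi\,da+(1-a(x))\Pi(x)<\infty.$$
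By (\ref{source}), $W_nD_i(S_n)$ is a submartingale, and up to time $N$ it is dominated by $cW_N$. Optional stopping gives $c\leq\E(W_N)D_i(x)$ for $i=1,2$. Thus
$$c\leq M(x)+M(x)\int_{(0,x]}\Pi\,da+(1-a(x))M(x)\Pi(x).$$
As $x\to\infty$, the first term on the right tends to $0$. So does the second, by (\ref{upper}) and dominated convergence, because $M$ is nonincreasing. Hence $(1-a(x))M(x)\Pi(x)\geq c/2$ for all large $x$. For such $x$ and all $z>x$, we have $a(x)<1$ and
$$M(z)\Pi(z)\geq\frac{c}{2(1-a(z))}\geq\frac{c}{2(1-a(x))}.$$
It follows that $\int_{(x,\infty)}M\Pi\,da\geq c/2$ for all large $x$, which contradicts (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{liouville}]
By Lemma \ref{monotone}, $\phi$ and $w$ agree a.e.\ with nonincreasing right-continuous functions $\phi_1$ and $w_1$. These are fixed by $K$, as one sees by taking right limits, and $w_1(0)>0$. Apply Lemma \ref{unique} to $\phi_1$ and $(\phi_1(0)/w_1(0))w_1$.
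\end{proof}

\subsection{The nonlinear equation}

Let $g$ be the generating function of a probability measure on $\Z_+$, with $g(0)<1$, and set $U(x)=1-g(1-x)$. Then $U$ is continuous, concave and strictly increasing on $[0,1]$, and $U(0)=0$. Moreover $U'>0$ on $(0,1)$, and $U'$ is Lipschitz on compact subsets of $(0,1]$. By a \emph{solution} we mean a Borel function $y:G_+\to[0,1]$ such that
\begin{equation}\label{main}
P_\nu y(t)=U(y(t)),\qquad t\in G_+.
\end{equation}
We say that $y_1$ and $y_2$ are \emph{eventually ordered} if $y_1\geq y_2$ for all large $t$, or $y_1\leq y_2$ for all large $t$.

For $m\in(0,1]$, there is a unique $\alpha\geq0$ with $\int e^{-\alpha s}\nu(ds)=m$. Once $m$ is specified, we write
\begin{equation}\label{tilt}
\wt\nu(ds)=m^{-1}e^{-\alpha s}\nu(ds),\qquad\wt\phi(t)=e^{\alpha t}\phi(t),
\end{equation}
so that $P_{\wt\nu}\wt\phi(t)=m^{-1}e^{\alpha t}P_\nu\phi(t)$. The probability measure $\wt\nu$ has the same support as $\nu$.

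\begin{proposition}\label{extinct}
Let $\oy$ be a positive, nonincreasing, right-continuous solution that tends to $0$, and let $r\in G_+$. Any two right-continuous solutions $y_1,y_2$ with $\theta_r\oy\leq y_i\leq\oy$ are eventually ordered.
\end{proposition}

\begin{proof}
Since $U(\oy)=P_\nu\oy\leq\oy$, we have $m:=U'(0+)\in(0,1]$. Choose $0<s_0\leq l$ in $G_+$ with $\nu([s_0,l])>0$, and set $w=\oy-\theta_l\oy$. Then $P_\nu w=U(\oy)-U(\theta_l\oy)\leq w$. For $s\in[s_0,l]$ we have $w(t+s)\geq\oy(t+l)-\oy(t+l+s_0)$, so that
$$\nu([s_0,l])\big(\oy(t+l)-\oy(t+l+s_0)\big)\leq w(t).$$
Consequently, for $0\leq s\leq s_0$,
$$w(t+s)\leq\oy(t)-\oy(t+l+s_0)\leq\big(1+\nu([s_0,l])^{-1}\big)w(t).$$
If $w(t)$ were zero, iteration would show that $\oy$ is constant after $t$, which is impossible. So $w>0$, and iteration gives (\ref{harnack}).

We have $P_\nu w=a_0w$, where $a_0(t)$ is the slope of the chord of $U$ between $\oy(t+l)$ and $\oy(t)$. By concavity, $a_0$ is nondecreasing. It is also positive and right-continuous, with limit $m$. Put $D=\theta_l(y_1-y_2)$. By (\ref{harnack}), there is a constant $C$ such that
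$$|D(t)|\leq\oy(t+l)-\oy(t+l+r)\leq\sum_{1\leq j\leq\lceil r/l\rceil}w(t+jl)\leq Cw(t).$$
Both $y_i(t+l)$ are at most $\oy(t+l)$, and $U$ has slope at least $a_0(t)$ on $[0,\oy(t+l)]$. Hence $P_\nu(D^\pm)\geq(P_\nu D)^\pm\geq a_0D^\pm$.

We now use (\ref{tilt}), with $a=a_0/m$ and $K=a^{-1}P_{\wt\nu}$. The function $\wt w$ satisfies the assumptions of Proposition \ref{liouville}, and $K\wt D^\pm\geq\wt D^\pm$. The sequences $K^n\wt D^\pm$ thus increase to elements of $\cK$, which are a.e.\ equal to $c_\pm\wt w$ for two constants $c_\pm\geq0$. Since $\wt D^+\wt D^-=0$, we have
$$\wt D^++\wt D^-\leq\max(c_+,c_-)\,\wt w\quad\text{a.e.}$$
Applying $K^n$ and letting $n\to\infty$ gives $c_++c_-\leq\max(c_+,c_-)$. So one of $D^+$, $D^-$ vanishes a.e., and then everywhere by right-continuity.
\end{proof}

\begin{proposition}\label{survive}
Let $\uy\leq\oy$ be solutions, with $\uy$ nondecreasing, $\uy(0)>0$, and $\oy$ nonincreasing with limit $q$. Assume that $m:=U'(q)>0$. Any two right-continuous solutions $y_1,y_2$ with $\uy\leq y_i\leq\oy$ are eventually ordered.
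\end{proposition}

\begin{proof}
The limits of $\uy$ and $\oy$ are positive fixed points of $U$. If $U$ is linear, it is the identity, and $y_1,y_2$ are constant by Theorem \ref{laurao}. Otherwise $U$ is strictly concave, both limits equal $q$, and $m<1$. Then $\Delta=\oy-\uy$ decreases to $0$. Since $U'$ is Lipschitz on $[\uy(0),1]$, both $D=\Delta$ and $D=y_1-y_2$ satisfy
$$|P_\nu D-mD|\leq C\Delta\,|D|.$$
Choose $l\in G_+$ with $\nu((0,l])>m$. From $\nu((0,l])\Delta(t+l)\leq(m+C\Delta(t))\Delta(t)$, we see that $\Delta(t)=O(e^{-\beta t})$ for some $\beta>0$. With the notation (\ref{tilt}), where now $\alpha>0$, both choices of $D$ therefore satisfy
\begin{equation}\label{perturb}
|P_{\wt\nu}\wt D(t)-\wt D(t)|\leq C'e^{-\beta t}|\wt D(t)|.
\end{equation}

We first show that $\wt\Delta$ is bounded. Let $(S_n)$ be a random walk started at $0$ with step distribution $\wt\nu$, and let $Q_n=\prod_{k<n}(1+C'e^{-\beta S_k})^{-1}$. By (\ref{perturb}), $Q_n\wt\Delta(S_n)$ is a nonnegative supermartingale. Since $\sum_k\E(e^{-\beta S_k})<\infty$, there is $\eta>0$ such that $\PP(\inf_nQ_n\geq\eta)\geq3/4$. By Lorden's inequality \cite{Lo}, the mean overshoot of the walk above any level is at most $\E(S_1^2)/\E(S_1)$, which is finite. Let $L$ be twice this number, and let $x\in G_+$ with $x\geq L$. With probability at least $1/2$, the first position of the walk above $x-L$ belongs to $[x-L,x]$. On this interval $\wt\Delta\geq e^{-\alpha L}\wt\Delta(x)$. Optional stopping gives $\wt\Delta(0)\geq\frac14\eta e^{-\alpha L}\wt\Delta(x)$, as desired.

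Now take $D=y_1-y_2$. The function $B(t)=\sup_{s\geq t}|\wt D(s)|$ is finite. By (\ref{perturb}),
$$\sum_{n\geq0}|P_{\wt\nu}^{n+1}\wt D(t)-P_{\wt\nu}^n\wt D(t)|\leq C''e^{-\beta t}B(t).$$
So $P_{\wt\nu}^n\wt D$ converges to a bounded function fixed by $P_{\wt\nu}$. After adding a constant we can apply Theorem \ref{laurao}, and the limit is a.e.\ equal to some $c\in\R$. Thus
$$|\wt D(t)-c|\leq C''e^{-\beta t}B(t)$$
for a.e.\ $t$, and then for every $t$ because $\wt D$ is right-continuous and $B$ is nonincreasing. If $c\neq0$, then $D$ eventually has the sign of $c$. If $c=0$, then $B(t)\leq C''e^{-\beta t}B(t)$, so that $D$ eventually vanishes.
\end{proof}

\begin{lemma}\label{backward}
Assume that $U'(1)>0$ or that $\nu((0,\delta])=0$ for some $\delta>0$. If two solutions satisfy $y_1\geq y_2$ for all large $t$, then $y_1\geq y_2$ on $G_+$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\nu((0,\delta])$ is zero or less than $U'(1)$. It suffices to extend the inequality from $[t_0,\infty)$ to $[t_0-\delta,\infty)$. Let $A$ be the supremum of $(y_2-y_1)^+$ over $G_+\cap[t_0-\delta,\infty)$. For $t$ in this set, (\ref{main}) gives
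$$U(y_2(t))-U(y_1(t))\leq\nu((0,\delta])A.$$
If $\nu((0,\delta])=0$, we conclude because $U$ is strictly increasing. Otherwise, concavity gives $U'(1)A\leq\nu((0,\delta])A$, so that $A=0$.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{secstructure}

Let $\Theta$ be an admissible measure.

\subsection{Deterministic levels}

Let $\cR$ be the set of pairs $(t,h)\in(0,\infty)^2$ for which $\RR(t,h)$ holds. Suppose that $(t,h')\in\cR$, and let $s,h>0$ satisfy $s+h\geq h'$. If $f\in\cF_h$, then $V_sf\in\cF_{h'}$, so that by (\ref{semigroup}) and Lemma \ref{functional},
$$\Theta(V_{t+s}f)=u_{t,h'}\big(\Theta(V_sf)\big).$$
As $u_{t,h'}$ is injective, $\Theta(V_sf)$ is a function of $\Theta(f)$ if and only if $\Theta(V_{t+s}f)$ is. We have shown that
\begin{equation}\label{rule}
\text{if }(t,h')\in\cR\text{ and }s+h\geq h',\text{ then}\quad(s,h)\in\cR\iff(t+s,h)\in\cR.
\end{equation}
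Taking $h'=h$, we see that $\{t:(t,h)\in\cR\}$ is stable under sums and positive differences.

Now let $(s,h)$ and $(t,h')$ be any two elements of $\cR$, and choose an integer $k\geq1$ with $ks+h\geq h'$. Since $(ks,h)\in\cR$, (\ref{rule}) gives $(t+ks,h)\in\cR$. Taking a difference, we get $(t,h)\in\cR$. Hence $\cR$ is a product $A\times I$, where we take $A=I=\emptyset$ if $\cR$ is empty, and $G=A\cup\{0\}\cup(-A)$ is a group. If $G$ is not discrete, it is dense. In that case, the right-continuity of $t\mapsto\Theta(V_tf)$ for $f\in\cC_h$ and Lemma \ref{functional}(c) show that $G=\R$. Finally, the inclusion $\cF_{h'}\subset\cF_h$ for $h'\geq h$ shows that $I$ contains $[h,\infty)$ as soon as it contains $h$. This proves (i).

\subsection{Random levels}

If $\nu(G)=1$ and $h\in I$, then $\RR(\nu,h)$ follows from (i) and Lemma \ref{functional}(c). For the converse, it suffices to prove the next proposition.

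\begin{proposition}\label{key}
Assume $\RR(\nu,h)$ and (\ref{ND}). Then $\RR(t,h)$ holds for every $t>0$ in $G_\nu$.
\end{proposition}

\begin{proof}
Let $g$ be the generating function of $Z(\tau,\tau+h)$ under $\nu\otimes\Theta^h$, and let $U(x)=1-g(1-x)$. We have $g(0)<1$ because $v>0$. For $f\in\cF_h$ and $t\in G_+$, set
$$y_f(t)=\Theta^h(V_tf).$$
Lemma \ref{functional}(b), applied to $V_tf$, shows that $y_f$ is a solution of (\ref{main}). Since $\Theta^h$-almost every tree is planted, $y_f$ is right-continuous if $f\in\cC_h$. For the same reason, Lemma \ref{planted} gives $\Theta^h(Z(t,t+h)=1)\to1$ as $t\downarrow0$. So if $\nu$ charges every interval $(0,\delta]$, then $U'(1)=g'(0)>0$. The assumption of Lemma \ref{backward} is thus satisfied.

The choice $f=\ind_{\{\cH>h\}}$ gives the solution $\oy(t)=v(t+h)/v(h)$. It is positive, nonincreasing and right-continuous, it dominates every $y_f$, and its limit is $q=\Theta^h(\cH=\infty)$. We define a class $\cD\subset\cC_h$ according to the value of $q$.

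\smallskip\noindent\emph{Case $q=0$.} Let $\cD$ consist of the functions $f\in\cC_h$ that equal $1$ on $\{\cH>h+r\}$ for some $r\in G_+$. By (\ref{semigroup}), such a function satisfies $y_f\geq\theta_r\oy$. So Proposition \ref{extinct} applies to $y_f$ and $y_{f'}$ for all $f,f'\in\cD$. For $f\in\cC_h$, the functions $f_n=f\vee\min(1,(\cH-h-n)^+)$ belong to $\cD$ and converge to $f$ on compact trees.

\smallskip\noindent\emph{Case $q>0$.} Let $\cD$ consist of the functions $f\in\cC_h$ that are bounded below on $\T^{(h)}$ by some $\eta>0$. For such a function, $y_f$ dominates the solution $\uy$ associated with $\eta\ind_{\{\cH=\infty\}}$. An unbounded tree has an unbounded subtree above every level. Hence the number of unbounded subtrees above level $t$ is nondecreasing in $t$, and $\uy$ is nondecreasing, with $\uy(0)=\eta q>0$. We also have $U'(q)>0$: this is automatic if $q<1$, and it follows from (\ref{ND}) if $q=1$. So Proposition \ref{survive} applies to $y_f$ and $y_{f'}$ for all $f,f'\in\cD$. For $f\in\cC_h$, the functions $f_n=f\vee n^{-1}\ind_{\{\cH>h\}}$ belong to $\cD$ and converge to $f$.

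\smallskip
In both cases, Lemma \ref{backward} shows that $y_f$ and $y_{f'}$ are ordered on the whole of $G_+$ when $f,f'\in\cD$. Since $y_f(0)=\Theta^h(f)$, we obtain
\begin{equation}\label{order}
\Theta^h(f)>\Theta^h(f')\quad\Longrightarrow\quad y_f\geq y_{f'}\text{ on }G_+.
\end{equation}
By dominated convergence, $y_{f_n}\to y_f$ pointwise, so that (\ref{order}) extends to all $f,f'\in\cC_h$.

Fix $t>0$ in $G_\nu$. For $x\in[0,1]$, let $U_t(x)$ be the value at $t$ of the solution associated with $x\ind_{\{\cH>h\}}$. The function $U_t$ is continuous, and $U_t(0)\leq y_f(t)\leq U_t(1)$. If $f\in\cC_h$, then (\ref{order}) gives $U_t(x)\leq y_f(t)$ for $x<\Theta^h(f)$, and $U_t(x)\geq y_f(t)$ for $x>\Theta^h(f)$. Hence $y_f(t)=U_t(\Theta^h(f))$, and $\RR(t,h)$ follows from Lemma \ref{functional}(c).
\end{proof}

\section{Proof of Theorems \ref{infinite} and \ref{finite}}\label{secident}

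\subsection{Regeneration at all levels}

\begin{lemma}\label{family}
Let $\Theta$ be admissible, with $\Theta(\cH<\infty)>0$. If $\Theta$ satisfies $\RR(\nu_j,h_j)$ for a family as in Corollary \ref{sharp}(iii), then it satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Put $v(\infty)=\Theta(\cH=\infty)$. Since $\inf_jh_j=0$, some $h=h_j$ satisfies $v(h)>v(\infty)$. By Proposition \ref{key}, $\RR(t,h)$ holds for arbitrarily large $t$. For such $t$, (\ref{semigroup}) and Lemma \ref{functional}(b) give
$$v(t+h)=u_{t,h}(v(h))>u_{t,h}(v(\infty))=v(\infty).$$
So $v>v(\infty)$ everywhere, and (\ref{ND}) holds for all the pairs $(\nu_j,h_j)$. By Theorem \ref{structure}, $I$ contains every $h_j$ and $G$ carries every $\nu_j$. Thus $I=(0,\infty)$ and $G=\R$.
\end{proof}

An infinite admissible measure satisfies $\Theta(\cH<\infty)>0$, because $v(\infty)\leq v(1)<\infty$. Lemma \ref{family} therefore gives (R) under the assumptions of Theorem \ref{infinite}, and also under those of Theorem \ref{finite} if $\Theta$ charges compact trees. If it does not, the additional assumption of Theorem \ref{finite} yields (\ref{ND}) for every $h$, and (R) follows from Proposition \ref{key}.

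\subsection{Identification of the measure $\Theta$}

The next statement is due to Weill \cite{We} for compact trees; see \cite{DW2} for related results in $\T$. We give a short proof that covers our setting. It completes the proof of Theorems \ref{infinite} and \ref{finite}.

\begin{proposition}\label{ident}
Let $\Theta$ be an admissible measure satisfying {\rm(R)}. If $\Theta$ is infinite, then $\Theta=\Theta_\psi$ for some conservative $\psi$ satisfying Grey's condition. If $\Theta(\T)=1$, then $\Theta$ is the law of a continuous-time Galton-Watson tree.
\end{proposition}

\begin{proof}
By Lemma \ref{functional}(b), the functions $u_{t,h}$, $h>0$, agree on their common domains. They define a function $u_t$ on $\bigcup_h[0,v(h)]$ such that $\Theta(V_tf)=u_t(\Theta(f))$ for all $f\in\bigcup_h\cF_h$. By (\ref{semigroup}), $u_t\circ u_s=u_{t+s}$. By right-continuity, $u_t(\lambda)\to\lambda$ as $t\downarrow0$. Also $u_t(0+)=0$.

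If $\Theta$ is infinite, $u_t$ is defined on $[0,\infty)$. The formula for $u_{t,h}$ shows that $u_t'$ is completely monotone, and $u_t(\infty)=\lim_{h\downarrow0}v(t+h)=v(t)<\infty$. By section \ref{seclevy}, $(u_t)$ is associated with a conservative $\psi$ satisfying Grey's condition. We set $\Theta'=\Theta_\psi$.

If $\Theta(\T)=1$, let $Z_t=\lim_{h\downarrow0}Z(t,t+h)$. Letting $h\downarrow0$ in the formula for $u_{t,h}$, we get $u_t(\lambda)=\Theta(1-(1-\lambda)^{Z_t})$ for $0<\lambda<1$. Since $u_t(0+)=0$, $Z_t$ is almost surely finite. Its generating functions $g_t$ form a semigroup as in section \ref{seclevy}, and $v(t)=1-g_t(0)$. We let $\Theta'$ be the law of the associated Galton-Watson tree.

In both cases, (\ref{levybranch}) or (\ref{gwbranch}) shows that $\Theta'$ satisfies (R), with the same functions $v$ and $u_{t,h}$ as $\Theta$. To prove that $\Theta=\Theta'$, we use Weill's discretization. For $\cT\in\T^{(\eps)}$, let $\xi^\eps(\cT)$ be the unordered discrete tree whose root is $\cT$ and whose vertices of generation $k\geq1$ are the subtrees above level $k\eps$ with height greater than $\eps$, the genealogy being given by inclusion. We view it as an $\R$-tree with edges of length $\eps$. Its height is at most $\cH(\cT)$, and $d_{GH}(\xi^\eps(\cT),\cT)\leq4\eps$ if $\cT$ is compact \cite[Lemma 2.2]{We}.

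By $\RR(\eps,\eps)$ and induction on $n$, the law under $\Theta^\eps$ of the first $n$ generations of $\xi^\eps(\cT)$ is determined by the law of $Z(\eps,2\eps)$, hence by $u_{\eps,\eps}$ and $v(\eps)$. Fix $r>0$ and take $\eps=r/(n+2)$, so that these $n$ generations form $\xi^\eps(\cT_{\leq r})$. Let $F$ be a bounded $1$-Lipschitz function on compact trees that vanishes on $\{\cH\leq\eta\}$ for some $\eta>0$. For $\eps<\eta$,
$$\big|\Theta\big(F(\cT_{\leq r})\big)-v(\eps)\Theta^\eps\big(F(\xi^\eps(\cT_{\leq r}))\big)\big|\leq4\eps\,v(\eta).$$
The same bound holds for $\Theta'$, with the same second term. Letting $n\to\infty$, we see that $\cT_{\leq r}$ has the same law under $\Theta$ and $\Theta'$. As $r$ is arbitrary, $\Theta=\Theta'$.
\end{proof}

\section{Proof of Corollary \ref{sharp}}\label{secsharp}

By Lemma \ref{family} and Proposition \ref{ident}, (iii) implies (i) and (ii). Suppose that (iii) fails. To disprove (i), we start from $\Theta_0=\Theta_\psi$ with $\psi(\lambda)=\lambda^2$, for which $v(t)=1/t$. To disprove (ii), we start from the law $\Theta_0$ of the critical binary Galton-Watson tree with rate $2$, for which $v(t)=1/(1+t)$. We will modify $\Theta_0$ so that $v$ is no longer differentiable. This is enough, since for L\'evy trees and continuous-time Galton-Watson trees $v$ solves an ordinary differential equation on $(0,\infty)$.

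Suppose first that $h_0=\inf_jh_j>0$. Add to $\Theta_0$ a unit mass at the segment of length $h_0$, rooted at one end, and normalize in the finite case. This does not change $\Theta_0^h$ for $h\geq h_0$, so all the properties $\RR(\nu_j,h_j)$ still hold. The new function $v$ jumps at $h_0$.

Suppose next that $\kappa\Z$ carries every $\nu_j$. Let $\chi$ be the continuous function on $[0,\infty)$ with $\chi(0)=0$ and $\chi(t+\kappa)=\chi(t)+\kappa$, which has slope $1/2$ on $[0,\kappa/2]$ and slope $3/2$ on $[\kappa/2,\kappa]$. Let $\cT^\chi$ be the tree $\cT$ equipped with the distance
$$\chi(|\sigma|)+\chi(|\sigma'|)-2\chi(|\sigma\wedge\sigma'|),$$
and let $\Theta$ be the image of $\Theta_0$ under $\cT\mapsto\cT^\chi$. For $t\in\kappa\Z$, $t>0$, the subtrees of $\cT^\chi$ above level $t$ are the trees $(\cT^i)^\chi$, where the $\cT^i$ are the subtrees of $\cT$ above level $t$. Given $f\in\cF_h$, put $f^\chi(\cT)=f(\cT^\chi)$. Then $f^\chi\in\cF_{\chi^{-1}(h)}$, and $\Theta(V_tf)=\Theta_0(V_tf^\chi)$ is a function of $\Theta_0(f^\chi)=\Theta(f)$. By Lemma \ref{functional}, $\Theta$ satisfies every $\RR(\nu_j,h_j)$. However, $\Theta(\cH>t)=\Theta_0(\cH>\chi^{-1}(t))$ is not differentiable at $t=\kappa$. The proof is complete.\hfill$\square$

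\medskip\noindent\textbf{Remark.} The independence of the subtrees cannot be removed from the assumptions, even if all levels are used. Let $\Theta$ be the law of $\cT_{\leq\mathbf e}$, where $\cT$ is distributed according to $\Theta_\psi$ with $\psi(\lambda)=\lambda^2$, and $\mathbf e$ is an independent exponential variable. By the lack of memory of $\mathbf e$, for all $t,h>0$ and $p\geq1$, a subtree chosen uniformly among the $p$ subtrees counted by $\{Z(t,t+h)=p\}$ has conditional law $\Theta^h$. Yet (R) fails: the law of the height under $\Theta^h$ has no atom, while two of these subtrees have the same height with positive probability when $p\geq2$.

\begin{thebibliography}{99}

\bibitem{ADH} {\sc Abraham, R., Delmas, J.F., Hoscheit, P.} (2014) Exit times for an increasing L\'evy tree-valued process. {\it Probab. Th. Rel. Fields} {\bf 159}, 357-403.

\bibitem{DLG} {\sc Duquesne, T., Le Gall, J.F.} (2005) Probabilistic and fractal aspects of L\'evy trees. {\it Probab. Th. Rel. Fields} {\bf 131}, 553-603.

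\bibitem{DW1} {\sc Duquesne, T., Winkel, M.} (2007) Growth of L\'evy trees. {\it Probab. Th. Rel. Fields} {\bf 139}, 313-371.

\bibitem{DW2} {\sc Duquesne, T., Winkel, M.} (2019) Hereditary tree growth and L\'evy forests. {\it Stochastic Process. Appl.} {\bf 129}, 3690-3747. arXiv:1211.2179.

\bibitem{DW3} {\sc Duquesne, T., Winkel, M.} (2026) Mass erasure on measured $\R$-trees, applications to L\'evy forests. arXiv:2608.09856.

\bibitem{Gr} {\sc Grey, D.R.} (1974) Asymptotic behaviour of continuous time, continuous state-space branching processes. {\it J. Appl. Probab.} {\bf 11}, 669-677.

\bibitem{GL} {\sc Gu, H.M., Lau, K.S.} (1984) Integrated Cauchy functional equation with an error term and the exponential law. {\it Sankhy\=a Ser. A} {\bf 46}, 339-354.

\bibitem{Ha} {\sc Harris, T.E.} (1963) {\it The Theory of Branching Processes.} Springer, Berlin.

\bibitem{LR} {\sc Lau, K.S., Rao, C.R.} (1982) Integrated Cauchy functional equation and characterizations of the exponential law. {\it Sankhy\=a Ser. A} {\bf 44}, 72-90.

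\bibitem{Lo} {\sc Lorden, G.} (1970) On excess over the boundary. {\it Ann. Math. Statist.} {\bf 41}, 520-527.

\bibitem{MT} {\sc Marsaglia, G., Tubilla, A.} (1975) A note on the ``lack of memory'' property of the exponential distribution. {\it Ann. Probab.} {\bf 3}, 353-354.

\bibitem{Si} {\sc Silverstein, M.L.} (1968) A new approach to local times. {\it J. Math. Mech.} {\bf 17}, 1023-1054.

\bibitem{We} {\sc Weill, M.} (2007) Regenerative real trees. {\it Ann. Probab.} {\bf 35}, 2091-2121. Numbering as in arXiv:math/0511172.

\end{thebibliography}
\end{document}
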